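\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{A Logarithmic Threshold for Extended Edge States\\ in Finite Hall Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\adv}{\mathrm{adv}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
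\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\begin{abstract}
We consider an electron in a constant magnetic field and a random potential, on a
cylinder of circumference $L$ bounded by two walls a distance $D$ apart. For
$D\ge C\ln L$ we prove that, with high probability, every eigenfunction with energy
in a given interval between Landau bands belongs to one of the two edges. This holds
in every gap, for all disorder strengths below half the Landau level spacing, and
with no relation assumed between the walls, which may be symmetric. At weak disorder
all these states have a velocity of order one. We then show that the logarithm
cannot be improved. For weak isotropic impurities and $D_0\le D\le c\ln L$, all
eigenfunctions in a given interval of the first gap have a velocity smaller than any
power of $1/L$. The corresponding infinite strip has no absolutely continuous
spectrum in that interval.
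\end{abstract}

\section{Introduction}

This paper concerns a magnetic Schr\"odinger operator with a random potential, on a
cylinder of circumference $L$ closed off by two walls at distance $D$. This is a basic
one-particle model of an integer quantum Hall sample. Since the work of Halperin
\cite{H}, the current at energies between Landau bands has been attributed to states
that run along the walls, in opposite directions on the two sides. Impurities can
scatter a particle from one wall to the other. We ask how wide the sample must be for
the edge states to survive this scattering.

With a single wall the question does not arise. For weak disorder, positive
commutator estimates show that the states between Landau bands propagate along the
wall \cite{MMP,dBP,FGW}. More recently, absolutely continuous edge spectrum has been
derived from the bulk index alone, in a spectral gap \cite{BW} and in a mobility gap
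\cite{BY}.

Less is known with two walls. In an infinite channel, absolutely continuous spectrum
persists under suitable periodic or decaying perturbations \cite{EJK,HS}. Under
general weak perturbations, edge currents persist for a long but finite time
\cite{CHS}. For the cylinder with $D=L$, Ferrari and Macris \cite{FM} proved that the
spectrum in the first gap splits into left and right edge states with velocities of
order one. They assume weak disorder, and they assume that the spectra of the two
clean edges are at distance at least $d_0/L$ from each other. The latter hypothesis
excludes symmetric walls. They remark that their proof extends to $D$ of order
$\ln L$. They expect that the hypothesis can be dropped, and that backscattering
removes the absolutely continuous spectrum of an infinite random strip. Physical
arguments and numerics predict a localization length along the strip that is
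exponential in $D$, see \cite{SKOK}. We know of no earlier proof of these
expectations.

We prove two theorems. Theorem \ref{thm1} removes the hypothesis on the walls. It
separates the two edges in every gap, for all $D\ge C\ln L$, and without smallness of
the disorder beyond $\|V_\omega\|_\infty<B/2$. Theorem \ref{thm2}, the main result,
is a converse: for $D_0\le D\le c\ln L$ every eigenfunction loses its velocity. Hence
\begin{center}
\emph{edge states survive if $L\le e^{cD}$ and are destroyed if $L\ge e^{CD}$.}
\end{center}
The absence of absolutely continuous spectrum in the strip is a corollary. The
converse is proved for weak disorder, the first gap, and a radial single-site
potential. We do not obtain matching constants in the two exponents.

Theorem \ref{thm1} follows the plan of \cite{FM}, with a Wegner estimate based on
unique continuation in the spirit of \cite{CHK}. The difficulty in Theorem \ref{thm2}
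is a \emph{lower} bound on tunnelling across the sample. In the clean system the
tunnelling amplitude is Gaussian in $D$. Following Shklovskii's picture of subbarrier
scattering \cite{S}, we let a chain of impurities carry the particle across. We make
the couplings of the chain complex and tune them near a resonance, where the
amplitude can be estimated in the presence of any small background potential.
Subharmonicity brings the bound back to the real random couplings; for another use of
analytic estimates of this kind on a strip see \cite{Bo}. Growth of the transfer
matrices then follows from a spectral gap for a unitary representation, a method due
to Furstenberg \cite{Fu} and developed in \cite{SVW,Go}. Radial symmetry serves only
to bound the hopping between two impurities from below. Such bounds are known for
radial magnetic wells \cite{FSW1}, whereas for non-radial wells the hopping can vanish
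\cite{FSW2}.

Section \ref{sec2} defines the model and states the results. Section \ref{sec3}
contains the Wegner estimate and the decoupling of the edges, and Section \ref{sec4}
completes the proof of Theorem \ref{thm1}. Section \ref{sec5} studies scattering
between the edges, and Section \ref{sec6} proves Theorem \ref{thm2}. The appendices
treat Green functions, average velocities, and the resonant chain.

\section{The Model and Main Results}\label{sec2}

Let $L$ be a positive integer. On $L^2(\R\times\R/L\Z)$ we consider
\begin{equation}
H_\omega=H_L+U_\ell+U_r+V_\omega,\qquad
H_L=\tfrac12p_x^2+\tfrac12v_y^2,\qquad v_y=p_y-Bx ,
\end{equation}
with $B>0$. The walls are $U_r(x)=U_+(x-\frac D2)$ and $U_\ell(x)=U_-(-x-\frac D2)$.
The functions $U_\pm\in C^1(\R)$ vanish on $(-\infty,0]$ and are strictly increasing
on $[0,\infty)$. For large $x$ they lie between $cx^2$ and a polynomial. The case
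$U_+=U_-$ is allowed. The random potential is
\begin{equation}
V_\omega=V_0\sum_{\bj\in\Lambda}X_{\bj}V_{\bj},\qquad
\Lambda=\{(j_1,j_2)\in\Z\times\Z/L\Z:\ |j_1|\le \tfrac D2\},
\end{equation}
where $V_0>0$ and $V_{\bj}=V(\cdot-\bj)$. The function $V$ is continuous, not
identically zero, satisfies $0\le V\le1$, and is supported in the open disc of radius
$\frac14$ about the origin. The $X_{\bj}$ are i.i.d.\ with a density
$h\in C^1([-1,1])$. Thus $\|V_\omega\|_\infty\le V_0$. The average velocity of a state
is $J(\psi)=\langle\psi,v_y\psi\rangle$.

For $\alpha=\ell,r$ we use the single-wall Hamiltonians
\begin{equation}
H_\alpha^0=H_L+U_\alpha,\qquad H_\alpha=H_\alpha^0+V_\omega^\alpha .
\end{equation}
Here $V_\omega^\ell$ contains the sites with $j_1\le0$ and $V_\omega^r$ those with
$j_1>0$, so that $H_\ell$ and $H_r$ are independent. The fibre of $H_r^0$ at $p_y=k$
has simple eigenvalues $\varepsilon_p(k)$, $p\ge0$. They are analytic, satisfy
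$\varepsilon_p'>0$ by the Feynman--Hellmann formula, and increase from $(p+\frac12)B$
to $+\infty$. A change of $D$ only translates $k$. A rotation by $\pi$ turns a left
wall into a right wall and reverses $v_y$. The spectrum of $H_\omega$ is discrete, and
so is that of $H_\alpha$ away from the Landau levels.

The constants $c,C>0$ never depend on $L$, $D$ or $\omega$. We often use the following
energy estimate. Let $U$ be a sum of walls, let $q$ be bounded, and let $\chi$ be a
smooth cutoff with bounded gradient. If $(H_L+U+q)u=f$ near $\supp\chi$, then
\begin{equation}\label{energy}
\|\chi p_xu\|+\|\chi v_yu\|+\|\chi U^{1/2}u\|
\le C\big(\|u\|_{L^2(\supp\chi)}+\|f\|_{L^2(\supp\chi)}\big).
\end{equation}
It follows by pairing the equation with $\chi^2u$.

\begin{thm}\label{thm1}
Let $0<V_0<\frac B2$ and $n\ge0$, and let $\Delta$ be a compact interval of positive
length in $\big((n+\frac12)B+V_0,(n+\frac32)B-V_0\big)$. There are $\mu,C_1,L_0>0$
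such that for $L\ge L_0$ and $D\ge C_1\ln L$ the following holds with probability at
least $1-e^{-\mu D}$.
\begin{itemize}
\item[a)] There is an interval $\tilde\Delta\supset\Delta$, longer than $\Delta$ by at
most $e^{-\mu D}$, in which the spectrum of $H_\omega$ is a disjoint union
$\Sigma_\ell\cup\Sigma_r$. Counted with multiplicity, $\Sigma_\alpha$ is in bijection
with $\sigma(H_\alpha)\cap\tilde\Delta$, and corresponding eigenvalues differ by at
most $e^{-\mu D}$.
\item[b)] Let $\psi$ be a normalized eigenfunction with eigenvalue
$\cE\in\Sigma_\alpha$. Its norm on the region at distance at least $s$ from
$\supp U_\alpha$ is at most $Ce^{-\mu\min(s,D)}$. The spectral subspace of $H_\alpha$
for $[\cE-e^{-\mu D},\cE+e^{-\mu D}]$ contains a unit vector $\phi$ with
\[
\|\psi-\phi\|+|J(\psi)-J(\phi)|\le e^{-\mu D}.
\]
\item[c)] In any orthonormal eigenbasis, at least $cL$ eigenfunctions associated with
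$\Sigma_r$ have $J\ge c$, and at least $cL$ associated with $\Sigma_\ell$ have
$J\le-c$.
\item[d)] If $V_0\le V_*$, where $V_*>0$ depends only on $B$, $\Delta$ and $U_\pm$,
then all normalized eigenfunctions associated with $\Sigma_r$ have $J\ge c$, and all
those associated with $\Sigma_\ell$ have $J\le-c$.
\end{itemize}
\end{thm}

For $D=L$ the errors and the exceptional probability are $e^{-\mu L}$. In \cite{FM}
they are $e^{-\mu\sqrt{BL}}$ and $L^{-\nu}$, with single-wall Hamiltonians that keep a
layer of impurities of width of order $\sqrt L$. In the setting of \cite{FM} the
single-wall levels are at least $c/L$ apart \cite{M}, so the vector $\phi$ in b) is an
eigenfunction.

\begin{thm}\label{thm2}
Let $V$ be radial and let $\Delta$ be a compact interval in $(\frac B2,\frac{3B}2)$.
There is $V_*>0$ such that for every $0<V_0\le V_*$ one can find $c_1,D_0>0$ with the
following property. If
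\[
D_0\le D\le c_1\ln L ,
\]
then, with probability at least $1-e^{-L^{1/4}}$, every normalized eigenfunction
$\psi$ of $H_\omega$ with eigenvalue in $\Delta$ satisfies
\[
|J(\psi)|\le e^{-L^{1/4}} .
\]
\end{thm}

By the min-max principle $\Delta$ contains of order $L$ eigenvalues when $V_0$ is
small compared with $|\Delta|$. So the conclusions of Theorem \ref{thm1} c) and d)
fail in this range of widths.

\begin{cor}\label{cor1}
Let $V$, $\Delta$, $V_0$ and $D_0$ be as in Theorem \ref{thm2}, and let $D\ge D_0$.
Let $H_\omega^\infty$ be the same Hamiltonian on $L^2(\R^2)$, with impurities at all
$\bj\in\Z^2$ such that $|j_1|\le\frac D2$. Almost surely, $H_\omega^\infty$ has no
absolutely continuous spectrum in the interior of $\Delta$.
\end{cor}

\section{Wegner Estimate and Decoupling}\label{sec3}

We assume the hypotheses of Theorem \ref{thm1}. Fix compact intervals
$\Delta\subset\Delta_1\subset\Delta_2$ in the gap, each in the interior of the next.

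\begin{lem}\label{lemdecay}
Let $H$ be one of $H_\omega,H_\ell,H_r$, and let $t(x)$ be the distance from $x$ to
the support of its walls. There is $\gamma>0$ such that every normalized eigenfunction
with eigenvalue $E\in\Delta_2$ satisfies
\[
\|\one_{\{t\ge s\}}\psi\|+\|\one_{\{t\ge s\}}p_x\psi\|\le Ce^{-\gamma s},\qquad s\ge0 .
\]
Moreover $H$ has at most $CL$ eigenvalues in $\Delta_2$.
\end{lem}

\begin{proof}
Let $H_b$ be $H$ without its walls. Its spectrum lies within $V_0$ of the Landau
levels, so $\|(H_b-E)^{-1}\|\le C$. Let $w(x)$ be smooth and bounded with
$|w'|\le\gamma$. Then $e^wH_be^{-w}-H_b$ is a form perturbation of relative size
$O(\gamma)$. For small $\gamma$ this gives the Combes--Thomas bound
$\|e^w(H_b-E)^{-1}e^{-w}\|\le C$. Choose a smooth $\chi(x)$ that vanishes on the walls
and equals $1$ for $t\ge1$. The function $(H_b-E)\chi\psi=[H_L,\chi]\psi$ has bounded
norm and is supported in $\{t\le1\}$. This proves the bound on $\psi$, and
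\eqref{energy} gives the bound on $p_x\psi$.

By this bound and \eqref{energy} there is a constant $a$ such that at least half of
$\|\psi\|^2$ lies in the set $\mathcal A$ of points within distance $a$ of the lines
where the walls begin. The number of eigenvalues in $\Delta_2$ is therefore at most
$C\|\one_{\mathcal A}e^{-H}\|_{\rm HS}^2$. By the diamagnetic inequality this is at
most $C|\mathcal A|\le CL$.
\end{proof}

\begin{lem}\label{lemucp}
Let $\Lambda'$ be the column of sites with $j_1=\lfloor D/2\rfloor$. Every normalized
eigenfunction of $H_r$ with eigenvalue in $\Delta_2$ satisfies
$\sum_{\bj\in\Lambda'}\langle\psi,V_{\bj}\psi\rangle\ge c$.
\end{lem}

\begin{proof}
Put $\mathcal B=[-a-1,a+1]\times[-\frac12,\frac12]$ and
$\mathcal B'=(-a-2,a+2)\times(-1,1)$. For each $M$ there is $C$ such that all
solutions of $(H_L+q)u=0$ in $\mathcal B'$ with $\|q\|_\infty\le M$ obey
\begin{equation}\label{obs}
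\|u\|^2_{L^2(\mathcal B)}\le\tfrac18\|u\|^2_{L^2(\mathcal B')}+C\langle u,Vu\rangle .
\end{equation}
Otherwise there are solutions $u_i$, with potentials $q_i$, that are normalized on
$\mathcal B$, bounded in $L^2(\mathcal B')$, and satisfy
$\langle u_i,Vu_i\rangle\to0$. By interior elliptic estimates, along a subsequence
$u_i$ converges in $H^1_{\rm loc}(\mathcal B')$ and $q_i$ converges weak-$*$. The
limit is a nonzero solution that vanishes on the open set $\{V>0\}$. This contradicts
unique continuation: a solution of $|\nabla^2u|\le C(|u|+|\nabla u|)$, with
$\nabla^2$ the Laplacian, on a connected open set vanishes identically if it vanishes
on a nonempty open subset \cite[Section 17.2]{Ho}.

After a local gauge transformation, \eqref{obs} applies to $\psi$ around each
$\bj\in\Lambda'$. The sum over $\bj$ gives
$\frac12\le\frac14+C\sum_{\bj}\langle\psi,V_{\bj}\psi\rangle$.
\end{proof}

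The next estimate is uniform in the energy. In particular it does not deteriorate near
the eigenvalues of $H_r^0$, which is why no hypothesis on the walls is needed.

\begin{prop}\label{propwegner}
For $E\in\Delta_1$ and $\delta>0$,
\[
\PP\{\dist(E,\sigma(H_r))\le\delta\}\le CL^2\delta .
\]
\end{prop}

\begin{proof}
We may assume that $\delta$ is small. Choose $g\in C_c^\infty(\Delta_2)$ with
$0\le g\le1$, with $g'\ge1/(4\delta)$ on $[E-\delta,E+\delta]$, and with $g'\ge-C$
everywhere. Put $F=\Tr g(H_r)$, so that $0\le F\le CL$. Let $N_\delta$ be the number
of eigenvalues in $[E-\delta,E+\delta]$. By Lemmas \ref{lemdecay} and \ref{lemucp},
\[
\sum_{\bj\in\Lambda'}\frac{\partial F}{\partial X_{\bj}}
=V_0\Tr\Big(g'(H_r)\sum_{\bj\in\Lambda'}V_{\bj}\Big)\ge\frac c\delta N_\delta-CL .
\]
An integration by parts against $h$ gives $|\E\,\partial F/\partial X_{\bj}|\le CL$.
There are $L$ sites in $\Lambda'$, so $\E N_\delta\le CL^2\delta$.
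\end{proof}

We condition on $H_\ell$, which has at most $CL$ eigenvalues in $\Delta_1$. By
independence,
\begin{equation}\label{nonres}
\PP\{\dist(\sigma(H_\ell)\cap\Delta_1,\sigma(H_r))\le\delta\}\le CL^3\delta .
\end{equation}

To decouple the edges, choose smooth functions $\chi_\ell(x),\chi_r(x)\ge0$ with
$\chi_\ell^2+\chi_r^2=1$, such that $\chi_r=0$ for $x\le-1$ and $\chi_\ell=0$ for
$x\ge1$. The operator $H_\omega\chi_\alpha-\chi_\alpha H_\alpha$ is of first order in
$p_x$, with bounded coefficients supported in $|x|\le1$. Let $\psi$ and $\phi$ be
normalized eigenfunctions of $H_\omega$ and $H_\alpha$, with eigenvalues
$\cE,E\in\Delta_2$. Lemma \ref{lemdecay} gives
\begin{equation}\label{quasi}
\|(H_\alpha-\cE)\chi_\alpha\psi\|\le\eta^2,\qquad
\|(H_\omega-E)\chi_\alpha\phi\|+\|(1-\chi_\alpha)\phi\|\le\eta^2 ,
\end{equation}
where $\eta=Ce^{-\gamma D/4}$.

\section{Projector Estimates and the Proof of Theorem \ref{thm1}}\label{sec4}

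Put $\mu=\gamma/8$. We take $C_1$ and $L_0$ so large that all quantities $CL^4\eta$
below are smaller than $e^{-\mu D}$. Consider the open $\eta$-neighbourhood of
$(\sigma(H_\ell)\cup\sigma(H_r))\cap\Delta_2$. A connected component that meets
$\Delta$ will be called a \emph{cluster}. Each cluster has length at most $CL\eta$ and
lies in $\Delta_1$. By \eqref{nonres}, outside an event of probability $CL^4\eta$
every cluster $I$ contains eigenvalues of exactly one operator $H_\alpha$. From now on
we exclude that event. We write $P(I)$ and $P_\alpha(I)$ for the spectral projectors
of $H_\omega$ and $H_\alpha$.

\begin{prop}\label{propproj}
Every eigenvalue of $H_\omega$ in $\Delta$ lies in a cluster. If the cluster $I$
belongs to $H_\alpha$, then $\|P(I)-P_\alpha(I)\|\le C\sqrt L\,\eta$.
\end{prop}

\begin{proof}
By \eqref{quasi}, the unit vector $(\chi_\ell\psi,\chi_r\psi)$ is a quasimode of
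$H_\ell\oplus H_r$ with error at most $2\eta^2$. This gives the first claim.

Let $\cE\in I$, and let $\alpha'$ be the other edge. Both $\sigma(H_{\alpha'})$ and
$\sigma(H_\alpha)\setminus I$ are at distance at least $\eta$ from $I$. So
\eqref{quasi} yields
\begin{equation}\label{oneedge}
\|\chi_{\alpha'}\psi\|\le\eta,\qquad\|(1-P_\alpha(I))\chi_\alpha\psi\|\le\eta .
\end{equation}
Since $1-\chi_\alpha\le\chi_{\alpha'}$, we get $\|(1-P_\alpha(I))\psi\|\le2\eta$.
Conversely, an eigenvalue of $H_\alpha$ in $I$ is at distance at least $\eta$ from the
complement of $I$. Its eigenfunction therefore satisfies $\|(1-P(I))\phi\|\le2\eta$.
Both projectors have rank at most $CL$, and
$\|P-P_\alpha\|\le\|(1-P_\alpha)P\|+\|(1-P)P_\alpha\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\tilde\Delta$ be the union of $\Delta$ and the clusters. Let $\Sigma_\alpha$ be
the spectrum of $H_\omega$ in the clusters that belong to $H_\alpha$. The projectors
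in Proposition \ref{propproj} have equal rank, and a) follows.

The decay in b) follows from Lemma \ref{lemdecay} and \eqref{oneedge}. Let $\phi$ be
the normalization of $P_\alpha(I)\psi$. Then $\|\psi-\phi\|\le C\eta$, and by
\eqref{energy}
\[
|J(\psi)-J(\phi)|\le\|\psi-\phi\|\,(\|v_y\psi\|+\|v_y\phi\|)\le C\eta .
\]

For c), fix a nonzero $g\ge0$ in $C_c^\infty(\Delta)$. On each cluster $g$ varies by
at most $CL\eta$. Write $P-P_r=P(P-P_r)+(P-P_r)P_r$ and recall that $v_yP$ and
$P_rv_y$ are bounded. Proposition \ref{propproj} then gives
\[
\sum_{\cE\in\Sigma_r}g(\cE)J(\psi_\cE)=\Tr g(H_r)v_y+O(L^2\eta).
\]
By Lemma \ref{lemsum} of Appendix \ref{appB} the right-hand side is at least $cL$. The
sum has at most $CL$ terms and $|J|\le C$, so c) follows for $\Sigma_r$.

For d), note that $\|(H_r^0-\cE)\phi\|\le V_0+e^{-\mu D}\le2V_0$ for large $L$, and
apply Lemma \ref{lemmourre} and b). The left edge is treated in the same way.
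\end{proof}

\section{Scattering between the Two Edges}\label{sec5}

We now work on $\R^2$, with $H^0=H_L+U_\ell+U_r$ and $V$ radial. Fix
$E_*\in(\frac B2,\frac{3B}2)$. We will single out a few impurities and regard the
rest of the potential as a background $Q$, which may be any small real function. Put
\[
\cL=H^0+Q-E_*,\qquad G_L=(H_L-E_*)^{-1},\qquad\sigma={\rm diag}(1,-1).
\]
Let $\chi_x$ be the indicator function of $[x-1,x+1]\times[-1,1]$, and let
$t_r(x)=\frac D2-x$ and $t_\ell(x)=\frac D2+x$. The next lemma is proved in Appendix
\ref{appA}.

\begin{lem}\label{lemgreen}
There are $\kappa,D_0>0$, and for each $K\ge1$ constants $q_K,C_K>0$, such that the
following holds for $D\ge D_0$ and $\|Q\|_\infty\le q_K$.
\begin{itemize}
\item[i)] $\cL$ has an inverse $G^\ret$ in $e^{\kappa y}L^2$ and an inverse $G^\adv$
in $e^{-\kappa y}L^2$. They are adjoint to each other and have norm at most $C$.
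\item[ii)] The space $\cS=\{u\in e^{\kappa|y|}L^2:\cL u=0\}$ has a basis
$\Psi=(\psi_r,\psi_\ell)$, viewed as a map $\C^2\to\cS$, such that
\begin{equation}\label{jump}
G^\ret-G^\adv=i\Psi\sigma\Psi^*
\end{equation}
on functions with bounded support in $y$. For $a\in\C^2$ we have
$\|e^{-\kappa|y|}\Psi a\|\le C|a|$ and $\|\one_{\{|y|\le1\}}\Psi a\|\ge c|a|$.
\item[iii)] Put $G=G^\ret+i\psi_\ell\psi_\ell^*$, and write $G_0,\phi_\alpha$ for
$G,\psi_\alpha$ at $Q=0$. For $|x|,|x'|\le\frac D2$,
\begin{gather}
\|\chi_x\phi_\alpha\|\le Ce^{-ct_\alpha(x)^2},\qquad
\|\chi_xG_0\chi_{x'}\|\le Ce^{-c(x-x')^2},\label{gauss}\\
\|\chi_x(G_0-G_L)\chi_{x'}\|\le Ce^{-c(D/2-|x'|)^2},\label{bulk}\\
\begin{split}
\|\chi_x(\psi_\alpha-\phi_\alpha)\|&\le C_K\|Q\|_\infty e^{-Kt_\alpha(x)},\\
\|\chi_x(G-G_0)\chi_{x'}\|&\le C_K\|Q\|_\infty e^{-K|x-x'|}.
\end{split}\label{pert}
\end{gather}
\end{itemize}
\end{lem}

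Let $\Theta$ be a smooth step function, equal to $0$ for $y\le-\frac12$ and to $1$ for
$y\ge\frac12$, and put $\Theta_s=\Theta(y-s)$. The \emph{current} of $u$ is
\[
j(u)=\langle u,i[H_L,\Theta_s]u\rangle=\re\langle\Theta_s'u,v_yu\rangle .
\]
For a solution of a Schr\"odinger equation with real potential and real energy it does
not depend on $s$. If $u\in\cS$, then $\Theta_su\in e^{\kappa y}L^2$ and
$(\Theta_s-1)u\in e^{-\kappa y}L^2$. Hence
\begin{equation}\label{repro}
u=(G^\ret-G^\adv)[H_L,\Theta_s]u .
\end{equation}
Together with \eqref{jump} this gives $j(\Psi a)=|a_r|^2-|a_\ell|^2$. Applying Lemma
\ref{lemgreen} to translates of $Q$, we obtain a basis of the same space $\cS$ adapted
to each line $y=s$. Any two of these bases are related by a matrix in $U(1,1)$.

Now take $N$ sites $(x_j,0)$ with $x_j\in\Z$ and $|x_j|\le\frac D2$, and add the
potential $W=\sum_j\lambda_jV_j$, where $V_j=V_{(x_j,0)}$. Put
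\[
A=\Big(\sum_jV_j\Big)^{1/2},\qquad Y=A\Psi,\qquad\cK=AGA .
\]
We regard $\cK$ and $\lambda=(\lambda_j)$ as operators on
$\bigoplus_jL^2(\{V_j>0\})$. By \eqref{jump}, $\cK-\cK^*=iYY^*$. The scattering matrix
is
\begin{equation}
S(\lambda)=1-iY^*\tau Y,\qquad
\tau=\lambda(1+\cK\lambda)^{-1}=(\lambda^{-1}+\cK)^{-1}.
\end{equation}
Let $\C_-$ be the open lower half-plane. On $\C_-^N$ the imaginary part of
$\lambda^{-1}+\cK$ is strictly positive, so $S$ is holomorphic there. A direct
computation gives
\[
1-S^*S=2Y^*\tau^*(\im\lambda^{-1})\,\tau Y .
\]
Thus $S$ is a contraction on $\C_-^N$ and is unitary for small real $\lambda$. If
$\|Q\|_\infty$ and $\max|\lambda_j|$ are small, depending on $K$, we can sum the
Neumann series for $\tau$ by using \eqref{gauss} and \eqref{pert} with $K+1$ in place
of $K$. This gives
\begin{equation}\label{born}
S=1-iY^*\lambda Y+O(\max|\lambda_j|^2),\qquad
|S_{r\ell}|+|S_{\ell r}|\le C_Ke^{-KD}.
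\end{equation}

The matrix $S$ relates the amplitudes $a$ and $a'$ on the two sides of $W$. Suppose
that, on $\supp W$,
\begin{equation}\label{LS}
u=\Psi a-G^\ret Wu,\qquad a'=a-i\sigma\Psi^*Wu .
\end{equation}
Then $u=\psi_ra_r+\psi_\ell a'_\ell-GWu$, and consequently
\begin{equation}\label{inout}
\binom{a_r'}{a_\ell}=S\binom{a_r}{a_\ell'} .
\end{equation}
So $a_\ell/a_r=g_\lambda(a'_\ell/a'_r)$, where
\begin{equation}\label{mobius}
g_\lambda(\zeta)=S_{\ell r}+\frac{S_{\ell\ell}S_{rr}\,\zeta}{1-S_{r\ell}\,\zeta}.
\end{equation}
For small real $\lambda$, relation \eqref{inout} reads $a=Ta'$ with $T\in U(1,1)$ and
$\|T\|\le C$, and $g_\lambda$ is the automorphism of the unit disc induced by $T$. On
$\C_-^N$ we have $|S_{r\ell}|<1$ by the maximum principle. Since $S$ is a contraction,
$g_\lambda$ then maps the closed disc into itself.

The following lower bound on backscattering is proved in Appendix \ref{appC}.

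\begin{prop}\label{propchain}
There are $\lambda_*\in\C_-$ and $K_0,q_0,D_0>0$, and for every $D\ge D_0$ a chain of
$N\le D$ sites as above, with the following property. Whenever $\|Q\|_\infty\le q_0$,
we have $\|Y\|\ge c$, and at $\lambda=(\lambda_*,\dots,\lambda_*)$
\[
|S_{\ell r}|\ge e^{-K_0D},\qquad|S_{r\ell}|\le\tfrac14 .
\]
\end{prop}

We fix this chain and put $K=2K_0$. We choose $q_*\le q_0$ so small that the
discussion above applies when $\|Q\|_\infty\le q_*$ and $|\lambda_j|\le2q_*$. The
actual couplings are $\lambda_j=V_0X_j$ with $V_0\le q_*$. The next lemma connects
them to complex couplings.

\begin{lem}\label{lemsub}
For each $\lambda_0\in\C_-$ there are $b,C>0$, independent of $N$, with the following
property. If $F$ is holomorphic on $\C_-^N$, satisfies $|F|\le1$, and is continuous up
to $[-V_0,V_0]^N$, then
\[
|F(\lambda_0,\dots,\lambda_0)|\le\big(C^N\,\E|F(\lambda)|^2\big)^{b/2\pi}.
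\]
\end{lem}

\begin{proof}
Choose an interval on which the density of $V_0X_j$ is bounded below. Let $m$ be a
M\"obius map from the disc onto $\C_-$ with $m(0)=\lambda_0$ that sends an arc
$|\arg z|\le2b$ onto this interval. For $s\in[-b,b]^N$ the function
$z\mapsto\ln|F((m(e^{is_j}z))_j)|$ is subharmonic and nonpositive. Hence
\[
\ln|F(\lambda_0,\dots,\lambda_0)|
\le\frac1{4\pi}\int_{-b}^b\ln\big|F\big((m(e^{i(s_j+t)}))_j\big)\big|^2\,dt .
\]
Average over $s$ and apply Jensen's inequality. For each $t$, the law of
$(m(e^{i(s_j+t)}))_j$ has density at most $C^N$ with respect to the law of $\lambda$.
\end{proof}

Let $\pi(g)f=|(g^{-1})'|^{1/2}f\circ g^{-1}$. This is a unitary representation of the
automorphism group of the disc on $L^2$ of the unit circle, with normalized arc length
$d\vartheta$.

\begin{prop}\label{propgap}
For $0<V_0\le q_*$ there are $C_2,D_0$ such that, for all $D\ge D_0$ and
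$\|Q\|_\infty\le q_*$,
\[
\|\E\,\pi(g_\lambda)\|\le1-e^{-C_2D}.
\]
\end{prop}

\begin{proof}
Let $\|f\|=1$. Put $\delta=1-\|\E\,\pi(g_\lambda)f\|^2$, which is the variance of
$\pi(g_\lambda)f$. For $k\ge1$ define
\[
m_k=\int\zeta^k|f|^2d\vartheta,\qquad
F_k(\lambda)=\int g_\lambda(\zeta)^k|f|^2d\vartheta .
\]
For real $\lambda$ we have
$F_k=\langle\pi(g_\lambda)f,\zeta^k\pi(g_\lambda)f\rangle$. So
$|F_k(\lambda)-F_k(\lambda')|\le2\|\pi(g_\lambda)f-\pi(g_{\lambda'})f\|$, and the
variance of $F_k$ is at most $4\delta$. On $\C_-^N$ the function $F_k$ is holomorphic
and bounded by $1$.

We apply Lemma \ref{lemsub} to $\frac12(F_k-\E F_k)$ at the three points
$\lambda_0=-is$, $-2is$ and $\lambda_*$, where $s>0$ is small and fixed. Either
$C^D\delta\ge1$, and we are done, or at all three points
\begin{equation}\label{const}
|F_k-\E F_k|\le\epsilon:=2(C^D\delta)^c\qquad\text{for all }k\ge1 .
\end{equation}

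At the first two points, \eqref{born} and \eqref{mobius} give
$g_\lambda(\zeta)=\rho_p\zeta+O(e^{-KD})$, $p=1,2$, where
\[
\rho_p=S_{\ell\ell}S_{rr}=1-ps\Tr Y^*Y+O(s^2).
\]
Since $c\le\Tr Y^*Y\le C$, we can fix $s$ so that $\frac12\le|\rho_1|\le1$ and
$|\rho_2|\le|\rho_1|-c$. Then $|\rho_1^k-\rho_2^k|\ge c2^{-k}$, while
$F_k=\rho_p^km_k+O(ke^{-KD})$ at these points. From \eqref{const} we obtain
\[
|m_k|\le Ck2^k(\epsilon+e^{-KD}),\qquad|\E F_1|\le C(\epsilon+e^{-KD}).
\]
At the third point,
\[
F_1=S_{\ell r}+S_{\ell\ell}S_{rr}\sum_{k\ge1}S_{r\ell}^{\,k-1}m_k .
\]
Proposition \ref{propchain} and \eqref{const} now give
$e^{-K_0D}\le C(\epsilon+e^{-2K_0D})$. For large $D$ this forces
$\epsilon\ge ce^{-K_0D}$, and hence $\delta\ge e^{-CD}$ uniformly in $f$.
\end{proof}

\section{Current Estimates and the Proof of Theorem \ref{thm2}}\label{sec6}

The next proposition applies both to the cylinder cut along $y=0$ and to a piece of
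the infinite strip.

\begin{prop}\label{propcurrent}
For suitable $V_*$, $c_1$ and $D_0$, under the hypotheses of Theorem \ref{thm2}, the
following holds with probability at least $1-e^{-L^{1/4}}$. Every solution
$u\in L^2(\R\times(0,L))$ of $(H^0+V_\omega-\cE)u=0$ with $\cE\in\Delta$ satisfies
\[
|j(u)|\le e^{-cL^{1/3}}\|u\|^2 .
\]
\end{prop}

\begin{proof}
Cover $\Delta$ by finitely many intervals $|E-E_*|<q_*(E_*)/2$, and let $V_*$ be the
smallest of the numbers $q_*/2$. It is enough to treat one such interval. Put
\[
R=\lceil L^{1/3}\rceil,\qquad p=\lfloor L/2R\rfloor-1,\qquad
y_i=2iR,\qquad s_i=y_i+R .
\]
On each line $y=y_i$, $1\le i\le p$, take the chain of Proposition \ref{propchain},
and let $W_i$ be the part of $V_\omega$ carried by it. For an energy $E$ on a grid of
spacing $e^{-2\kappa R}$, put
\[
Q=E_*-E+\one_{\{0<y<L\}}V_\omega-\sum_iW_i .
\]
Then $\|Q\|_\infty\le q_*$. Let $\Psi_i$ be the basis of $\cS$ adapted to $y=y_i$. Let
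$T_i$ and $g_i$ be the matrix and the automorphism associated with $W_i$ in this
basis. The change of basis $\Psi_i^{-1}\Psi_{i+1}$ induces an automorphism $o_i$ that
depends only on $Q$. Given $Q$, the $g_i$ are independent. Put
\[
\mathbf g=g_1o_1g_2\cdots o_{p-1}g_p ,
\]
and let $\varrho$ be the hyperbolic distance, with
$\varrho(0,z)=\ln\frac{1+|z|}{1-|z|}$.

\emph{(1) With high probability $\mathbf g$ moves the origin far.} On the circle every
automorphism satisfies $|g'|\ge e^{-\varrho(0,g0)}$. Hence
$\langle1,\pi(\mathbf g)1\rangle\ge e^{-\varrho(0,\mathbf g0)/2}$. By Proposition
\ref{propgap}, the conditional expectation of the left-hand side given $Q$ is at most
$(1-e^{-C_2D})^p$. Take $c_1=1/(6C_2)$, so that $pe^{-C_2D}\ge L^{1/2}/4$. Markov's
inequality and a union bound over the grid show that
\begin{equation}\label{far}
\varrho(0,\mathbf g0)>\kappa R\quad\text{for all grid energies},
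\end{equation}
except with probability $Ce^{3\kappa R}e^{-L^{1/2}/4}$. This is much smaller than
$e^{-L^{1/4}}$, because $L$ is large when $D_0$ is.

\emph{(2) A solution gives an approximate orbit.} Let $\|u\|=1$, and choose a grid
energy with $|\cE-E|\le e^{-2\kappa R}$. Put
\[
f_i=[H_L,\Theta_{s_i}]u,\qquad u_i=(G^\ret-G^\adv)f_i\in\cS .
\]
By \eqref{energy}, $\|f_i\|\le C$. Define $a_i,a_i'\in\C^2$ by $u_{i-1}=\Psi_ia_i$ and
$u_i=\Psi_ia_i'$. With $\chi=\Theta_{s_{i-1}}-\Theta_{s_i}$ we have
\begin{equation}\label{window}
\cL\chi u=f_{i-1}-f_i-W_iu+(\cE-E)\chi u .
\end{equation}
Both $G^\ret$ and $G^\adv$ recover $\chi u$ from the right-hand side. Applying
$G^\ret$ gives
\begin{equation}\label{rep}
\chi u=\Psi_ia_i-G^\ret W_iu+G^\adv f_{i-1}-G^\ret f_i+(\cE-E)G^\ret\chi u .
\end{equation}
By Lemma \ref{lemgreen} i), the last three terms are $O(e^{-\kappa R})$ in
$L^2(\{|y-y_i|\le1\})$. In particular $|a_i|\le C$, by Lemma \ref{lemgreen} ii).
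Applying $G^\ret-G^\adv$ to \eqref{window} and using \eqref{jump} gives
\[
a_i'=a_i-i\sigma\Psi_i^*W_iu+O(e^{-\kappa R}).
\]
So \eqref{LS} holds up to errors $O(e^{-\kappa R})$. Since $(1+\cK\lambda)^{-1}$ is
bounded, the same is true of \eqref{inout}, and
\begin{equation}\label{orbit}
a_i=T_ia_i'+O(e^{-\kappa R}).
\end{equation}
On $|y-y_i+\frac R2|\le2$, all terms on the right of \eqref{rep} except the first are
$O(e^{-\kappa R/2})$ in $L^2$. We evaluate the current there, and apply
\eqref{energy} to $u-\Psi_ia_i$. This yields
\begin{equation}\label{cur}
\langle a_i,\sigma a_i\rangle=j(u)+O(e^{-\kappa R/2}).
\end{equation}

\emph{(3) A large current keeps the orbit close to the origin.} Suppose that
$|j(u)|\ge e^{-\kappa R/4}$. By \eqref{orbit} and \eqref{cur}, the form
$\langle a,\sigma a\rangle$ has the sign of $j(u)$ on all the vectors $a_i,a_i'$, and
its modulus is at least $\frac12e^{-\kappa R/4}$. Put $z(a)=a_\ell/a_r$ if $j(u)>0$,
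and $z(a)=\bar a_r/\bar a_\ell$ if $j(u)<0$. In both cases $z(a)$ lies in the disc,
and $U(1,1)$ acts on it by the same automorphisms. For our vectors
$1-|z|^2\ge ce^{-\kappa R/4}$, and the denominator of $z$ has modulus at least
$ce^{-\kappa R/8}$. Therefore
\[
\varrho(0,z(a_1)),\ \varrho(0,z(a_p'))\le\tfrac14\kappa R+C,\qquad
\varrho\big(z(a_i),g_iz(a_i')\big)\le Ce^{-\kappa R/2}.
\]
Moreover $z(a_i')=o_iz(a_{i+1})$. All the maps are isometries, so the errors add:
\[
\varrho(0,\mathbf g0)\le\tfrac12\kappa R+C+Cpe^{-\kappa R/2}\le\kappa R .
\]
This contradicts \eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
An eigenfunction on the cylinder is a solution on $\R\times(0,L)$. Integrating the
current over $s$ gives $J(\psi)=Lj(\psi)$. Finally
$Le^{-cL^{1/3}}\le e^{-L^{1/4}}$ for large $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Write $H=H_\omega^\infty$. By the Borel--Cantelli lemma, almost surely the conclusion
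of Proposition \ref{propcurrent} holds on $\R\times(L,2L)$ and on $\R\times(-2L,-L)$
for all large $L$. So every solution on a half-plane $\pm y>y_0$, with energy in
$\Delta$ and with $\langle y\rangle^{-1}u\in L^2$, has zero current.

We use the following fact \cite[Section 6.1]{Y}. If $H$ is self-adjoint, $A$ is
Hilbert--Schmidt and $f$ is a vector, then $A(H-E-i\epsilon)^{-1}f$ converges in norm
as $\epsilon\downarrow0$ for almost every $E$. The operator
$A=\langle y\rangle^{-1}(H+B)^{-1}$ is Hilbert--Schmidt, by the diamagnetic inequality
and the quadratic growth of the walls. Let $f\in C_c^\infty(\R^2)$. By the resolvent
identity, for almost every $E\in\Delta$ the limit $u=(H-E-i0)^{-1}f$ exists in
$\langle y\rangle L^2$. It solves $(H-E)u=f$. Pairing this equation with
$(\Theta_{-s}-\Theta_s)u$ for large $s$ shows that $2\im\langle f,u\rangle$ is the
difference of the currents at $y=s$ and $y=-s$. Both currents vanish. So the spectral
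measure of $f$ has no absolutely continuous part in $\Delta$, and such $f$ are dense.
\end{proof}

\appendix

\section{Green Functions of the Strip}\label{appA}

In this appendix we prove Lemma \ref{lemgreen}.

\emph{The fibres.} Let $H^0(k)=\frac12p_x^2+\frac12(k-Bx)^2+U_\ell+U_r$. For $k\ge0$
the parabolic term is at least $B^2D^2/32$ on $x\le-D/4$. Hence, as $D\to\infty$, the
difference between the resolvents at $-1$ of $H^0(k)$ and of the fibre of $H_r^0$
tends to zero in norm, uniformly in $k\ge0$. The same holds for $k\le0$ with
$H_\ell^0$. The second eigenvalue of $H^0(k)$ is at least $\frac32B$. For real $k$ and
$|t|\le1$, the operator $H^0(k+it)-H^0(k)$ has size $O(|t|)$ relative to $H^0(k)$,
uniformly in $k$ and $D$.

Analytic perturbation theory now gives the following, for $D\ge D_0$ and a small
$\kappa$ independent of $D$. The resolvent $R(k)=(H^0(k)-E_*)^{-1}$ is meromorphic on
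$|\im k|\le\kappa$. It is bounded uniformly in $D$ on the lines $\im k=\pm\kappa$. It
has exactly two poles, which are real and simple, at $k_r=\frac{BD}2+O(1)$ and
$k_\ell=-\frac{BD}2+O(1)$. There the lowest eigenvalue crosses $E_*$ with slopes
$\mathsf v_r>0$ and $-\mathsf v_\ell<0$ of order one. After translation, the
normalized positive ground states $\varphi_\alpha$ converge as $D\to\infty$ to the
single-wall ground states at energy $E_*$. Put
\begin{equation}\label{cleanmodes}
\phi_\alpha=\mathsf v_\alpha^{-1/2}e^{ik_\alpha y}\varphi_\alpha(x),\qquad
\Phi=(\phi_r,\phi_\ell).
\end{equation}
We define $G_0^\ret$ and $G_0^\adv$ by Fourier inversion of $R(k)$ along
$\im k=-\kappa$ and $\im k=\kappa$ respectively. They satisfy i), and the residue
theorem gives $G_0^\ret-G_0^\adv=i\Phi\sigma\Phi^*$. By \eqref{repro}, $\Phi$ spans
$\cS$ when $Q=0$.

\emph{Decay in $x$.} Let $w(x)$ be bounded, with $|w'|\le K$. Put
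$q=(K^2+C)\one_{\{|\re k-Bx|\le2K+C\}}$ with $C$ large. Then
$\re\,e^w(H^0(k)+q-E_*)e^{-w}\ge1$. So $R_q=(H^0(k)+q-E_*)^{-1}$ satisfies
$\|e^wR_qe^{-w}\|\le1$. We have
\[
R=R_q+R_qqR_q+R_qqRqR_q,\qquad\varphi_\alpha=R_qq\varphi_\alpha ,
\]
and $w$ varies by at most $CK^2$ on $\supp q$. It follows that
\begin{equation}\label{weights}
\|e^wR(k)e^{-w}\|\le e^{CK^2}\quad(\im k=\pm\kappa),\qquad
\|e^w\varphi_\alpha\|\le e^{CK^2+w(k_\alpha/B)}.
\end{equation}
Optimizing over $K$ gives \eqref{gauss}.

For \eqref{bulk}, let $\chi(x)$ be a smooth cutoff that equals $1$ for
$|x|\le\frac D2-1$ and vanishes on the walls. We may assume $|x'|\le\frac D2-3$. For
$f=\chi_{x'}f$ we have
\[
G_0^\ret f=\chi G_Lf-G_0^\ret[H_L,\chi]G_Lf .
\]
The kernel of $G_L$, given in \eqref{GL}, has Gaussian decay. So $(1-\chi)G_Lf$ and
$[H_L,\chi]G_Lf$ have norm at most $Ce^{-c(D/2-|x'|)^2}\|f\|$ in $e^{\kappa y}L^2$.
The term $i\phi_\ell\phi_\ell^*$ is covered by \eqref{gauss}.

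\emph{The background.} The Neumann series in $Q$ gives i). By \eqref{weights} it
converges with the weights $e^w$ when $\|Q\|_\infty\le q_K$. This proves the second
bound of \eqref{pert} with $G^\ret$ or $G^\adv$ in place of $G$.

The operator $\mathcal G=G_0^\ret\one_{\{y>0\}}+G_0^\adv\one_{\{y<0\}}$ is a bounded
right inverse of $H^0-E_*$ in $e^{\kappa|y|}L^2$, also with the weights $e^w$. An
element $u$ of this space lies in $\cS$ exactly when $(1+\mathcal GQ)u$ lies in the
range of $\Phi$. Hence $\tilde\Psi=(1+\mathcal GQ)^{-1}\Phi$ is a basis of $\cS$. By
\eqref{weights} it satisfies the first bound of \eqref{pert} and the two bounds in
ii).

The operator $-i(G^\ret-G^\adv)$ is symmetric and has its range in $\cS$. So it equals
$\tilde\Psi M\tilde\Psi^*$ for a Hermitian $2\times2$ matrix $M$. To estimate $M$,
give $2\times2$ matrices the norm $\|\cdot\|_K$ obtained by multiplying the
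off-diagonal entries by $e^{KD}$ and taking the largest absolute row sum. This norm is
submultiplicative. Choose $F=(f_r,f_\ell)$, supported in the squares of $\chi_{D/2}$
and $\chi_{-D/2}$, with $\langle\phi_\alpha,f_\alpha\rangle=1$ and
$\|f_\alpha\|\le C$. The matrix $\Phi^*F$ and its inverse have $\|\cdot\|_K\le C_K$.
By the bounds just proved, $\tilde\Psi^*F$ and $F^*(G^\ret-G^\adv)F$ differ from their
values at $Q=0$ by at most $C_K\|Q\|_\infty$ in this norm. Therefore
$\|M-\sigma\|_K\le C_K\|Q\|_\infty$.

Define $M'=(M\sigma)^{1/2}$ by the binomial series. Then $M'\sigma M'^*=M$ and
$\|M'-1\|_K\le C_K\|Q\|_\infty$. The basis $\Psi=\tilde\Psi M'$ satisfies \eqref{jump}
and the bounds claimed for it. Finally, the contribution of
$\psi_\ell\psi_\ell^*-\phi_\ell\phi_\ell^*$ to $G-G_0$ obeys \eqref{pert} because
$t_\ell(x)+t_\ell(x')\ge|x-x'|$. \qed

\section{Average Velocities at a Single Edge}\label{appB}

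Both lemmas of this appendix adapt known arguments. The first is a finite-volume form
of the quantization of edge currents, see \cite{M,KS}. The second is the positivity
estimate of \cite{dBP,FGW,HS}. The hypotheses are those of Theorem \ref{thm1}.

\begin{lem}\label{lemsum}
For $g\in C_c^\infty(\Delta)$, uniformly in $\omega$ and $D$,
\[
\Tr g(H_r)v_y=\frac{(n+1)L}{2\pi}\int g(E)\,dE+O(1).
\]
\end{lem}

\begin{proof}
Let $H(t,\beta)$ be the operator $H_r^0+tV_\omega^r$, $0\le t\le1$, with $v_y$
replaced by $v_y+\beta/L$. Put
\[
F(t,\beta)=\Tr g(H)(v_y+\beta/L)=L\Tr g(H)\,\partial_\beta H .
\]
The form $\Tr g(H)\,dH$ is closed. Indeed, locally it is the differential of the sum
of a primitive of $g$ over the eigenvalues in a fixed interval around $\supp g$. By
gauge invariance the form is $2\pi$-periodic in $\beta$. Hence
\[
\int_0^{2\pi}F(1,\beta)\,d\beta=\int_0^{2\pi}F(0,\beta)\,d\beta
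=L\sum_{p=0}^n\int g(\varepsilon_p(k))\varepsilon_p'(k)\,dk=(n+1)L\int g .
\]
Lemma \ref{lemdecay} holds for every $\beta$ with the same proof. So the operator
$g(H(1,\beta))(v_y+\beta/L)$ has rank at most $CL$. By the Helffer--Sj\"ostrand
formula and \eqref{energy}, its $\beta$-derivative has norm $O(1/L)$. Thus
$F(1,\beta)=F(1,0)+O(1)$ for $0\le\beta\le2\pi$.
\end{proof}

\begin{lem}\label{lemmourre}
There are $V_*,c>0$, depending only on $B$, $\Delta$ and $U_+$, such that
$J(\phi)\ge c$ whenever $\|\phi\|=1$, $\dist(\cE,\Delta)\le V_*$ and
$\|(H_r^0-\cE)\phi\|\le2V_*$.
\end{lem}

\begin{proof}
Fix a compact neighbourhood of $\Delta$ that contains no Landau level. The set of $k$
at which some branch $\varepsilon_p$ enters it is compact. So there is $\delta_0>0$
such that, for each $k$, at most one branch lies in $[\cE-\delta_0,\cE+\delta_0]$, and
its slope there is at least $2c$. Let $P^0$ be the spectral projector of $H_r^0$ for
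this interval. Since $v_y$ commutes with $p_y$, we have $P^0v_yP^0\ge2cP^0$. Also
$\|(1-P^0)\phi\|\le2V_*/\delta_0$, and $\|v_y\phi\|+\|v_yP^0\phi\|\le C$ by
\eqref{energy}. Hence $J(\phi)\ge2c-CV_*$.
\end{proof}

\section{Tunnelling along a Resonant Chain}\label{appC}

In this appendix we prove Proposition \ref{propchain}. Near a site $(x_j,0)$ we use
the coordinate $\zeta=\xi+iy$ with $\xi=x-x_j$. We pass to the symmetric gauge centred
at the site by removing the factor $e^{iBx_jy+iB\xi y/2}$. This identifies all the
spaces $L^2(\{V_j>0\})$ with $L^2(\{V>0\})$.

\emph{(1) A resonance of one impurity.} The operator $\cK_L=V^{1/2}G_LV^{1/2}$ is
compact and self-adjoint, and it commutes with rotations. It is injective: if
$G_LV^{1/2}e$ vanishes on $\{V>0\}$, then applying $H_L-E_*$ gives $e=0$. So it has an
eigenvalue $\mu_*\ne0$ with an eigenvector of angular momentum $1$. Let $\Pi$ be the
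projector on the whole eigenspace.

For an eigenvector $e_m$ of angular momentum $m$, the function $G_LV^{1/2}e_m$ is a
nonzero regular solution of the radial equation for $H_L-V/\mu_*$ at energy $E_*$.
Hence each $m$ occurs at most once, and the range of $\Pi$ has a finite orthonormal
basis $(e_m)$. Let $m_*\ge1$ be the largest $m$ that occurs. Put $e=e_{m_*}$, and let
$P$ be the projector on $e$.

Suppose that $(H_L-E_*)u=0$ near the closed disc of radius $\frac14$. The $m$-th
angular component of $u$ is a multiple of the regular solution in that sector.
Therefore
\begin{equation}\label{mean}
\langle e_m,V^{1/2}u\rangle=c_m\,\partial_mu(0),
\end{equation}
where $\partial_m=\partial_\zeta^m$ for $m\ge0$ and
$\partial_m=\partial_{\bar\zeta}^{|m|}$ for $m<0$. The constant $c_m$ is not zero.
Otherwise, by variation of constants, $G_LV^{1/2}e_m$ would vanish outside the disc,
and then everywhere by uniqueness for the radial equation.

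\emph{(2) Matrix elements at large distance.} Put $\nu=E_*/B-\frac12\in(0,1)$. In the
Landau gauge, with $r$ the distance between the two points,
\begin{equation}\label{GL}
G_L(x,y;x',y')=\frac{\Gamma(-\nu)}{2\pi}\,e^{iB(x+x')(y-y')/2}\,e^{-Br^2/4}\,
\mathsf U(-\nu,1,\tfrac12Br^2).
\end{equation}
Here $\mathsf U$ is Tricomi's function. We use the asymptotics
$\mathsf U(-\nu,1,z)\sim z^\nu$ and, for Weber's function,
$\mathsf D_\nu(z)\sim z^\nu e^{-z^2/4}$. Both are uniform for $|\arg z|\le\pi/2$
\cite[Sections 13.7 and 12.9]{NIST}, so Cauchy's estimates also control derivatives.

Let $t=x_j-x_k$ with $|t|$ large. In the local gauges the kernel \eqref{GL} from site
$k$ to site $j$ becomes
\[
e^{-Bt^2/4}\,e^{-Bt(\zeta-\bar\zeta')/2}\,F_t(\zeta,\zeta').
\]
Here $|F_t(0,0)|\asymp|t|^{2\nu}$, and $F_t$ and each of its derivatives are
$O(|t|^{2\nu})$ on the discs. Apply \eqref{mean} in both variables. Each derivative
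$\partial_\zeta$ or $\partial_{\bar\zeta'}$ that falls on the exponential gives a
factor of order $t$. The entry $m=m'=m_*$ is thus of order
$|t|^{2m_*+2\nu}e^{-Bt^2/4}$, and all other entries are smaller by a factor $O(1/t)$.
For $\cK^L_{jk}=V_j^{1/2}G_LV_k^{1/2}$ we obtain
\begin{equation}\label{hop}
\begin{gathered}
\Pi\cK^L_{jk}\Pi=\gamma_t\,(P+O(1/t)),\qquad|\gamma_t|=e^{-Bt^2/4+O(\ln|t|)},\\
\|\cK^L_{jk}\|\le e^{-Bt^2/4+C|t|}.
\end{gathered}
\end{equation}

Next let $t=x_j-k_\alpha/B$, so that $|t|=t_\alpha(x_j)+O(1)$. Outside the wall, the
single-wall ground state is a nonzero multiple of $\mathsf D_\nu(\sqrt{2B}|t|)$. In
the local gauge \eqref{cleanmodes} therefore becomes $e^{-Bt^2/2}e^{-Bt\zeta}f_t(\zeta)$,
where $|f_t(0)|\asymp|t|^\nu$, and $f_t$ and its derivatives are $O(|t|^\nu)$. By the
convergence of the ground states, this holds in any bounded range of large $|t|$ once
$D$ is large enough. As before, \eqref{mean} gives
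\begin{equation}\label{edge}
\begin{gathered}
\Pi V_j^{1/2}\phi_\alpha=\beta_\alpha(t)\,(e+O(1/t)),\qquad
|\beta_\alpha(t)|=e^{-Bt^2/2+O(\ln|t|)},\\
\|V_j^{1/2}\phi_\alpha\|\le e^{-Bt^2/2+C|t|}.
\end{gathered}
\end{equation}

\emph{(3) The chain.} With $c$ as in \eqref{gauss} and \eqref{bulk}, fix integers
$p_0,M\ge2$ such that $cp_0\ge B$ and $cM^2\ge Bp_0$. Let $d$ be a large integer, and
let $D$ be large depending on $d$. Put
\[
x_j=\lfloor D/2\rfloor-Md-(j-1)d,\qquad1\le j\le N ,
\]
where $N$ is the largest index with $t_\ell(x_N)\ge Md$. We tune the coupling to the
resonance:
\[
\lambda_*^{-1}=-\mu_*+i\eta,\qquad\eta=e^{-d^{3/2}}.
\]
Let $Z$ be a square root of the normal operator $i\eta(\cK_L-\mu_*+i\eta)^{-1}$, equal
to $1$ on the range of $\Pi$. Then $\|Z\|\le1$ and $Z=\Pi+O(\eta^{1/2})$. We let $Z$
act at every site, and put
\[
\cN=\frac i\eta\,Z\Big(\cK-\bigoplus_j\cK_L\Big)Z,\qquad
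f=ZA\psi_r,\qquad f'=Z^*A\psi_\ell .
\]
Then $\tau=(i\eta)^{-1}Z(1-\cN)^{-1}Z$, so that
\begin{equation}\label{amp}
S_{\ell r}=-\eta^{-1}\langle f',(1-\cN)^{-1}f\rangle .
\end{equation}
Put $\theta=i\gamma_{-d}/\eta$, so that $|\theta|=e^{-Bd^2/4+o(d^2)}$. Let $\beta_r$
and $\beta_\ell$ be the coefficients in \eqref{edge} at the sites $1$ and $N$
respectively. We claim that, with $\epsilon\to0$ as $d\to\infty$,
\begin{align}
\|\cN_{jk}-\delta_{j,k+1}\theta P\|&\le\epsilon\,2^{-|j-k|}|\theta|^{j-k},\label{b1}\\
\|f_j-\delta_{j1}\beta_re\|&\le\epsilon\,|\beta_r|\,|\theta/2|^{j-1},\label{b2}\\
\|f'_j-\delta_{jN}\beta_\ell e\|&\le\epsilon\,|\beta_\ell|\,|\theta/2|^{N-j}.\label{b3}
\end{align}

Take first $Q=0$. By \eqref{gauss} and \eqref{bulk}, with a smaller constant $c'>0$,
\begin{equation}\label{schur}
\|\cN_{jk}\|\le C\eta^{-1}e^{-c'd^2\max(1,(j-k)^2)} .
\end{equation}
This proves \eqref{b1} for $j\le k$. For $j-k\ge p_0$, \eqref{b1} follows from
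\eqref{gauss} and the choice of $p_0$. For $1\le j-k<p_0$, the bound \eqref{bulk} and
the choice of $M$ allow us to replace $G_0$ by $G_L$. If $j-k\ge2$ we then use the
norm bound in \eqref{hop}. If $j-k=1$ we use the first formula in \eqref{hop}:
replacing $Z$ by $\Pi$ costs a relative error $\eta^{1/2}e^{Cd}$, which tends to zero.

In the same way \eqref{edge} gives \eqref{b2} for $j=1$. For $j\ge2$ the value of
$t^2$ at site $j$ exceeds its value at site $1$ by at least $(j-1)d^2$. So \eqref{b2}
follows from \eqref{edge} for $j$ up to a constant that depends on $M$, and from
\eqref{gauss} for larger $j$. The proof of \eqref{b3} is the same. By \eqref{schur}
and \eqref{gauss} we also have $\|\cN\|\to0$ and $\eta^{-1}\|Y\|^2\to0$ as
$d\to\infty$.

We now fix $d$ so large that $\epsilon$ and these two quantities are small. Choose $K$
with $e^{-Kd}\le|\theta|/2$. By \eqref{pert}, the background changes $\cN_{jk}$ by at
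most $C_K\eta^{-1}\|Q\|_\infty|\theta/2|^{|j-k|}$. It changes $f_j$ by at most
$C_K\|Q\|_\infty|\theta/2|^{j-1}$, and $f'_j$ by at most
$C_K\|Q\|_\infty|\theta/2|^{N-j}$. So there is $q_0>0$, independent of $D$, such that
\eqref{b1}--\eqref{b3} hold with $2\epsilon$ whenever $\|Q\|_\infty\le q_0$. We may
also assume $\|\cN\|\le\frac12$, $\|Y\|\ge|\beta_r|/2$, and
$|S_{r\ell}|\le2\eta^{-1}\|Y\|^2\le\frac14$.

\emph{(4) The lower bound.} Write $((1-\cN)^{-1}f)_j=\beta_r\theta^{j-1}w_j$ for
$1\le j\le N$, and put $w_0=e$. In this step $C$ denotes absolute constants. By
\eqref{b1} and \eqref{b2},
\[
\|w_j-Pw_{j-1}\|\le C\epsilon\sum_{k=0}^N2^{-|j-k|}\|w_k\|,\qquad1\le j\le N .
\]
Let $q=\frac34$ and $\mathsf m=\max_{0\le k\le N}q^{N-k}\|w_k\|$. The term $k=0$ shows
that $\mathsf m\ge q^N$. Since $q>\frac12$, the last inequality gives
$\|w_j-Pw_{j-1}\|\le C\epsilon\,\mathsf m\,q^{j-N}$. We apply $1-P$ to this. We also
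apply $P$ and sum backwards from $N$. For $0\le j\le N$ this yields
\[
\|(1-P)w_j\|\le C\epsilon\,\mathsf m\,q^{j-N},\qquad
\|Pw_j\|\le\|Pw_N\|+C\epsilon\,\mathsf m\,q^{j-N}.
\]
Hence $\mathsf m\le\|Pw_N\|+C\epsilon\,\mathsf m$, and so $\|Pw_N\|\ge\mathsf m/2$.
Finally, \eqref{b3} gives
\[
\langle f',(1-\cN)^{-1}f\rangle
=\bar\beta_\ell\beta_r\theta^{N-1}\big(\langle e,w_N\rangle+O(\epsilon\,\mathsf m)\big).
\]
By \eqref{amp},
\[
|S_{\ell r}|\ge\frac{|\beta_\ell\beta_r|}{4\eta}\,|\theta|^{N-1}q^N\ge e^{-K_0D},
\]
because $N\le D$ and $d$ is fixed. The constant $K_0$ does not depend on $Q$. \qed

\end{document}
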